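\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}
\newtheorem{dfn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\proj}{\mathrm{proj}}

\title{The Price of Being a Martingale:\\ Testing Exchangeability and Group Invariance\\ in Impoverished Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
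\maketitle

\begin{abstract}
We determine how much evidence is lost by insisting on a test martingale, if we are free to randomize and to impoverish the filtration.
For an arbitrary hypothesis, we give an explicit recursion that turns any e-process, or any sequence of fixed-sample p-values, into a test supermartingale that tracks it on every path.
For group invariance, we obtain an exact martingale.
Against any alternative, the loss in expected log-evidence can be kept below $9\sqrt{K_n}$ at all sample sizes $n$ at once, where $K_n$ is the expected log-evidence of the best e-value at time $n$.
We prove that the square root cannot be improved in any filtration, already for exchangeability, while e-processes lose at most order $\log n$.
Finally, we show that conformal martingales are not universal.
There is an alternative under which permutation e-values grow as $(n!)^{1-o(1)}$, yet every conformal martingale, for every nonconformity measure, stays bounded.
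Conformal martingales can miss a detectable alternative even for binary data.
\end{abstract}

\section{Introduction}\label{sec:intro}
Sequential tests of exchangeability face a well-known obstacle: in the filtration of the data, test martingales are powerless \citep{vovk2021,ramdas2022}.
There are two ways around it.
We may give up the martingale property and use an e-process, or we may keep it and impoverish the filtration, as conformal martingales do.
\citet{koning2023} develops both routes for invariance under compact groups, and derives the log-optimal e-value at each fixed sample size.

This leaves open how the two routes compare.
\citet[Section 8.2.2]{ramdas2023} pose the choice of filtration as an open problem.
\citet{vovk2021} proves that conformal martingales are efficient for binary data at a finite horizon, and raises the problem of removing these two restrictions.
In this manuscript, we find the exact worst-case order of the evidence that martingales must give up, and we show that conformal martingales can give up all of it.

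\subsection{Primer on e-power and regret}
An e-value $\varepsilon$ is a non-negative statistic with expectation at most 1 under the hypothesis.
Its \emph{e-power} against an alternative $\Q$ is $\E^{\Q}[\log\varepsilon]$.
Let $K_n$ be the largest e-power available to an analyst who knows that the experiment ends at time $n$.
We call $K_n-\E^{\Q}[\log W_n]$ the \emph{regret} of a process $(W_n)_{n\ge0}$ at time $n$.

E-processes have small regret.
If $\varepsilon_m$ is optimal at time $m$, then $\sum_{m\le n}\varepsilon_m/(m(m+1))$ is an e-process with regret at most $\log(n(n+1))$ \citep[Section 7.9]{ramdaswang2025}.
Martingales must satisfy much more: each new bet has to be valid \emph{conditionally} on everything reported so far.
This is what allows us to stake our current capital on the next observation.
The problem is that reporting evidence discloses information about the data, and disclosed information is no longer available to bet on.

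\subsection{First contribution: martingales track every e-process}
In Section \ref{sec:general}, we take an arbitrary hypothesis and an arbitrary sequence of e-values $(\varepsilon_n)_{n\ge1}$, each valid at its own sample size.
We construct a randomized test supermartingale that satisfies, on every path and for every $n$,
\begin{align*}
\log W_n\ \ge\ \ell_n-6\sqrt{\ell_n\log(n+2)}-2\log(n+2)-3,\qquad \ell_n=\max_{m\le n}\log^+\varepsilon_m.
\end{align*}
The construction needs no alternative, and takes a fixed number of operations per observation.
If we do specify an alternative, then a different tuning gives
\begin{align}\label{eq:intro_regret}
\E^{\Q}[\log W_n]\ \ge\ K_n-9\sqrt{K_n},\quad\text{for every }n.
\end{align}
No independence, stationarity or reference measure is assumed.
In Section \ref{sec:group}, we show that for group invariance the same guarantees are attained by exact martingales, in a filtration in which the hypothesis is simple.

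\subsection{Second contribution: the square root is unavoidable}
In Section \ref{sec:lower}, we construct an alternative to exchangeability under which $K_n$ grows linearly, and under which every test supermartingale, in every filtration, has regret at least $(1/5-o(1))\sqrt{K_n}$ infinitely often.
So \eqref{eq:intro_regret} is sharp up to the constant.
Martingales and e-processes therefore have the same e-power to first order, but e-processes can be strictly better at second order.

\subsection{Third contribution: conformal martingales are not universal}
In Section \ref{sec:conformal}, we show that it matters \emph{which} impoverished filtration we use.
For real-valued data, we find an alternative against which permutation e-values grow at essentially the maximal rate $n!$.
Still, the entire infinite sequence of conformal p-values is nearly i.i.d.\ uniform, even if the nonconformity measure is chosen with full knowledge of the alternative.
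For binary data, we find an alternative with the same property that is detected with power one by pairwise betting.

\subsection{Related literature}\label{sec:lit}
\citet{ramdas2022} show that e-processes can be powerful where test supermartingales in the data filtration are not.
Powerful martingales in impoverished filtrations are known for particular problems.
Examples are conformal martingales \citep{vovk2003,vovk2021}, their extension to group invariance \citep{lardy2024,koning2023}, and pairwise betting \citep{saha2024}.
\citet{vovk2024} discusses why such forgetting is needed.

The closest general result that we know is by \citet{ram2026}.
For i.i.d.\ hypotheses and alternatives, they attain the optimal linear growth rate by multiplying e-values over blocks of observations.
This relies on the independence of the blocks, and it cannot collect evidence that lies in the dependence between them.
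\citet{choe2024} move in the opposite direction to ours: they use the adjusters of \citet{dawid2011} to lift an e-process from a coarse filtration to a finer one.
\citet{corenflos2026} studies the same notion of regret for e-processes, and shows that it is of order $\log\log n$ in a Gaussian problem.

\citet{szabadvary2026a,szabadvary2026b} fixes a conformity function and constructs changes in distribution that it cannot see.
Our results reverse the quantifiers: one alternative is invisible to all nonconformity measures.

We borrow several ideas.
Reporting a statistic only after a substantial improvement, and paying for the report by its description length, comes from adaptive data analysis \citep{blum2015,dwork2015}.
Conditioning a test on earlier reports is the principle of selective inference \citep{fithian2014}.
Our lower bound uses the secret sharing scheme of \citet{shamir1979}, and one step in the proof of Theorem \ref{thm:conformal_real} is the standard bound for random access codes \citep{nayak1999}.

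\subsection{Notation and underlying assumptions}
Logarithms are natural, and $x_+=\max(x,0)$.
Superscripts denote initial segments, as in $S^n=(S_1,\dots,S_n)$.
The variables $U_1,U_2,\dots$ are i.i.d.\ $\Unif(0,1)$ and independent of the data.
Probabilities and expectations include all external randomization.
We write $\KL$ for relative entropy, $I$ for mutual information and $\Ent$ for entropy, and use their standard properties as presented in \citet{polyanskiy2025}.
Proofs are collected in Appendix \ref{sec:proofs}.

\section{Background: test martingales and group invariance}\label{sec:background}

\subsection{Test martingales in impoverished filtrations}
We observe increasingly rich data $(X^n)_{n\ge0}$, where $X^0$ is trivial and $X^{n-1}=\proj(X^n)$ is a measurable function of $X^n$.
A hypothesis $H$ is any collection of distributions of this sequence.
A \emph{p-value at time $n$} is a function $p_n$ of $X^n$ with values in $[0,1]$, such that $\PP(p_n\le x)\le x$ for all $x\ge0$ and $\PP\in H$.
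An \emph{e-value at time $n$} is a function $\varepsilon_n$ of $X^n$ with values in $[0,\infty]$, such that $\E^{\PP}[\varepsilon_n]\le1$ for all $\PP\in H$.
By Markov's inequality, $\min\{1,1/\varepsilon_n\}$ is then a p-value.

\begin{dfn}[Test supermartingale]\label{dfn:martingale}
Let $W_0=1$, and let $W_n\in[0,\infty]$ be a function of $X^n$ and of external randomization that is independent of the data.
We call $W$ a \emph{test supermartingale} for $H$ if
\begin{align*}
\E^{\PP}[W_n\mid W_0,\dots,W_{n-1}]\le W_{n-1},\quad\text{for all }n\ge1\text{ and }\PP\in H.
\end{align*}
We call it an \emph{exact test martingale} if equality holds.
\end{dfn}

By the tower property, this covers supermartingales in every impoverished filtration.
For exchangeability, the exact ones are the exchangeability martingales of \citet{vovk2021}.

Given an alternative $\Q$, let $K_n$ be the supremum of $\E^{\Q}[\log\varepsilon_n]$ over all e-values at time $n$.
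The sequence $K_n\in[0,\infty]$ is non-decreasing.
For any hypothesis and any alternative, the supremum is attained \citep{larsson2025}.

\subsection{Group invariance}\label{sec:background_group}
Suppose that a compact group $\G_n$ acts continuously on the sample space of $X^n$, and let $\overline G_n$ be Haar-distributed on $\G_n$.
Let $H_n$ be the collection of $\G_n$ invariant distributions of $X^n$.
The distribution of $\overline G_nx$ is the uniform distribution on the orbit of $x$.
It belongs to $H_n$, and every member of $H_n$ is a mixture of such distributions.

We assume that $\G_n$ invariance of $X^n$ implies $\G_{n-1}$ invariance of $X^{n-1}$.
This holds for the nested groups of \citet[Section 6]{koning2023}, such as permutations, sign-flips and orthonormal matrices.
We write $K_n^{\G}$ for the largest e-power among e-values that are valid for $H_n$.
This is the e-power of the log-optimal e-value of \citet{koning2023}, and it is non-decreasing in $n$.

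For exchangeability, $\G_n$ is the group of permutations, and we call e-values for $H_n$ \emph{permutation e-values}.
We then take $H$ to consist of the exchangeable distributions of the infinite sequence, so that $K_n^{\G}\le K_n$.

\section{Test supermartingales for arbitrary hypotheses}\label{sec:general}

\subsection{Construction}
Let $p_n$ be a p-value at time $n$, for every $n\ge1$.
We assume nothing about their joint distribution.

At time $n$, we disclose only an integer $S_n$, which is usually zero.
We keep a number $a_n$ such that the disclosed history has probability at least $e^{-a_n}$ under \emph{every} distribution in $H$.
This makes $e^{a_{n-1}}p_n$ a valid p-value conditionally on the past disclosures, so that we can bet on it.
To maintain the lower bound on the probability of the history, we mix in false alarms.

Fix constants $2\le c_1\le c_2\le\cdots$, and start from $a_0=0$ and $W_0=1$.
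At time $n$, let
\begin{align}\label{eq:u}
u_n=\min\{U_n,\ e^{a_{n-1}}p_n\},
\end{align}
and update
\begin{align}\label{eq:update}
h_n=c_n+2\sqrt{c_na_{n-1}},\qquad
S_n=\left\lfloor\frac{\log(1/u_n)}{h_n}\right\rfloor,\qquad
a_n=a_{n-1}+S_nh_n+3e^{-c_n},
\end{align}
\begin{align}\label{eq:bet}
W_n=W_{n-1}\times
\begin{cases}
1-2e^{-c_n},&\text{if }S_n=0,\\[1mm]
\dfrac{e^{S_nh_n-c_n}}{2S_n(S_n+1)},&\text{if }S_n\ge1.
\end{cases}
\end{align}
If $u_n=0$, we set $S_m=W_m=\infty$ for all $m\ge n$.
Note that $a_n$, $W_n$ and $h_{n+1}$ are functions of $S^n$.

The step size $h_n$ balances two costs.
We may lag behind the available log-evidence by about $h_n$, and each disclosure costs about $c_n$.

\subsection{Tracking evidence on every path}
Theorem \ref{thm:tracking} is our central result.
Its proof is in Appendix \ref{proof:tracking}.

\begin{thm}[Tracking p-values]\label{thm:tracking}
For any hypothesis $H$, the process $W$ is a test supermartingale, and $\E^{\PP}[\sup_nW_n]\le2$ for every $\PP\in H$.
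Moreover, writing $\ell_n=\max_{m\le n}\log(1/p_m)$, we have on every path and for every $n\ge1$,
\begin{align}\label{eq:tracking}
\log W_n\ \ge\ \left(\sqrt{\ell_n}-2\sqrt{c_n}\right)_+^2-c_n-6\sum_{m\le n}e^{-c_m}.
\end{align}
\end{thm}

The bound on $\sup_nW_n$ means that $W/2$ is also anytime valid in the full data filtration.
A single process thus offers the guarantees of both routes.

Choosing $c_n=2\log(n+2)$ gives $\sum_me^{-c_m}\le1/2$.
As $(\sqrt\ell-2\sqrt c)_+^2\ge\ell-4\sqrt{c\ell}$, we obtain the following.

\begin{cor}[Tracking e-processes]\label{cor:eprocess}
For every e-process $(\varepsilon_n)_{n\ge0}$, there is a test supermartingale with
\begin{align*}
\log W_n\ \ge\ \ell_n-6\sqrt{\ell_n\log(n+2)}-2\log(n+2)-3,\qquad\ell_n=\max_{1\le m\le n}\log^+\varepsilon_m.
\end{align*}
In particular, $\log W_n\ge(1-o(1))\log\varepsilon_n$ on every path on which $\log\varepsilon_n/\log n\to\infty$.
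\end{cor}

\begin{exm}[Exchangeability and log-concavity]
\citet{ramdas2022} and \citet{gangrade2023} construct e-processes for exchangeability and for log-concavity, after showing that test supermartingales in the data filtration are powerless.
Corollary \ref{cor:eprocess} turns each into a test supermartingale that retains its exponential growth rates, against all alternatives simultaneously.
\end{exm}

\subsection{Regret against an alternative}
The factor $\log n$ in Corollary \ref{cor:eprocess} pays for being ready to disclose at every time.
We may instead run the recursion along a subsequence of times, keeping $W$ constant in between.
Updating only when $K_n$ passes a perfect square gives Theorem \ref{thm:regret}, which we prove in Appendix \ref{proof:regret}.

\begin{thm}[Square-root regret]\label{thm:regret}
For any hypothesis $H$ and any alternative $\Q$, there is a test supermartingale such that
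\begin{align*}
\E^{\Q}[\log W_n]\ \ge\ K_n-9\sqrt{K_n},\quad\text{for every }n,
\end{align*}
where the right-hand side is read as $\infty$ if $K_n=\infty$.
\end{thm}

\begin{rmk}[Power one]
Suppose that for every $\alpha>0$ some level $\alpha$ sequential test has power one against $\Q$.
Then there are times $n_1<n_2<\cdots$ and tests at time $n_j$ with level $e^{-j^2}$ and power at least $1-2^{-j}$.
Let the $j$th p-value be $e^{-j^2}$ if the $j$th test rejects, and 1 otherwise.
Theorem \ref{thm:tracking} with $c_j=2$ and the Borel--Cantelli lemma give a test supermartingale with $W_n\to\infty$, $\Q$-almost surely.
\end{rmk}

\begin{rmk}[Randomization is necessary]
Take binary data, let $\Q$ be the point mass at $111\cdots$, and let $H$ contain all $\PP$ with $\PP(X^n=1^n)\le e^{-n}$ for every $n$.
Then $K_n=n$, but every non-randomized test supermartingale is bounded along $111\cdots$.
Indeed, it cannot increase along $000\cdots$.
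If its values along these two paths first differ at time $m$, then for $n>m$ the distribution with mass $e^{-n}$ on $1^n000\cdots$ and the remaining mass on $000\cdots$ forces $W_n\le W_{n-1}$ along $111\cdots$.
\end{rmk}

\section{Exact test martingales for group invariance}\label{sec:group}
For group invariance, we can do better than bounding the probability of the disclosed history: we can fix it.
To do so, we replace \eqref{eq:u} by a group invariance p-value that is computed \emph{conditionally on the past disclosures}.

Suppose that $p_n$ is valid for $H_n$.
For example, it may be a traditional permutation p-value for any test statistic.
Let $k_n(s^n\mid x)$ be the probability, over $U^n$, that $S^n=s^n$ if $X^n=x$.
Let
\begin{align*}
\rho_n(s^n)=\prod_{m\le n}e^{-s_mh_m}\left(1-e^{-h_m}\right),
\end{align*}
where $h_m$ is computed from $s^{m-1}$, and let $k_0=\rho_0=1$.
At time $n$, with $x=X^n$, we put
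\begin{align}\label{eq:u_group}
u_n=\E_{\overline G_n}\left[\frac{k_{n-1}(S^{n-1}\mid\proj(\overline G_nx))}{\rho_{n-1}(S^{n-1})}
\Big(\I\{p_n(\overline G_nx)<p_n(x)\}+U_n\I\{p_n(\overline G_nx)=p_n(x)\}\Big)\right].
\end{align}
In words, each transformation of the data is weighted by how likely it is to have produced our past disclosures.
We keep \eqref{eq:update} and \eqref{eq:bet}, and finally return the slack in our bets:
\begin{align*}
\widetilde W_n=W_n+\sum_{m\le n}\big(W_{m-1}-\E^{\rho_m}[W_m\mid S^{m-1}]\big),
\end{align*}
with $\widetilde W_n=\infty$ if $W_n=\infty$.
The proof of Theorem \ref{thm:group} is in Appendix \ref{proof:group}.

\begin{thm}[Exact martingales]\label{thm:group}
If $X^N$ is $\G_N$ invariant, then $S^N$ has distribution $\rho_N$, the process $(\widetilde W_n)_{n\le N}$ is an exact test martingale, and $\E[\max_{n\le N}\widetilde W_n]\le3$.
On every path, $\widetilde W$ satisfies \eqref{eq:tracking}.
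Moreover, for any alternative $\Q$, there is such a martingale with
\begin{align*}
\E^{\Q}[\log\widetilde W_n]\ \ge\ K_n^{\G}-9\sqrt{K_n^{\G}},\quad\text{for every }n.
\end{align*}
\end{thm}

\begin{rmk}[Comparison to ranks]
Like the ranks and the inversion kernels in \citet{koning2023}, the signals $S_n$ reduce invariance to a simple hypothesis.
The difference is that ranks disclose the entire ordering of the data as it arrives.
The signals disclose very little, so that old observations remain available for testing.
\end{rmk}

\section{The square root is unavoidable}\label{sec:lower}
One may suspect that the square root in Theorem \ref{thm:regret} is an artifact of our construction.
Theorem \ref{thm:lower} shows that it is not.

\begin{thm}[Lower bound]\label{thm:lower}
Consider exchangeability of real-valued observations.
There is an alternative $\Q$ for which $K_n/n$ and $K_n^{\G}/n$ both converge to $(\log2)/4$, and for which every test supermartingale satisfies
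\begin{align*}
\limsup_{n\to\infty}\frac{K_n^{\G}-\E^{\Q}[\log W_n]}{\sqrt{K_n}}\ \ge\ \frac15.
\end{align*}
\end{thm}

The theorem only requires validity for infinite exchangeable sequences, and it uses the smaller of the two benchmarks.
It therefore shows that Theorems \ref{thm:regret} and \ref{thm:group} are both sharp.
Against this alternative, an e-process has regret $O(\log n)$, while martingales cannot do better than order $\sqrt n$.

The proof is in Appendix \ref{proof:lower}, and rests on a dilemma.
The data arrive in blocks, and a coin $t_j$ in block $j$ decides whether that block contains a burst of $j\log2$ log-evidence.
In the next block, the data reveal a correct prediction of $t_j$.
This prediction is worth $\log2$, but only to a bettor for whom $t_j$ is still random.
A martingale that collects the bursts on time discloses the coins, and loses order $j$ over the first $j$ blocks.
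A martingale that postpones them lags by order $j$.
The total log-evidence is of order $j^2$.

\begin{rmk}[What we leave open]
We do not identify the best constant between $1/5$ and $9$, nor whether the factor $\log n$ under the square root in Corollary \ref{cor:eprocess} is needed.
Unlike \eqref{eq:u}, the p-value \eqref{eq:u_group} may be expensive to compute.
\end{rmk}

\section{Conformal martingales are not universal}\label{sec:conformal}

\subsection{Conformal martingales}
A nonconformity measure $\mathcal A$ is a measurable rule that assigns a score $\alpha_i$ to each $X_i$, $i\le n$, as a function of $X_i$ and the multiset $\{X_1,\dots,X_n\}$.
The $n$th conformal p-value is
\begin{align*}
R_n=\frac{\#\{i\le n:\alpha_i>\alpha_n\}+U_n\,\#\{i\le n:\alpha_i=\alpha_n\}}{n}.
\end{align*}
If $X^n$ is exchangeable, then $R^n$ is uniform on $[0,1]^n$ \citep{vovk2021}.
A \emph{conformal martingale} is a process $W_n=F(R^n)\ge0$ with $W_0=1$ that is a martingale when the $R_n$ are i.i.d.\ uniform.

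\begin{dfn}[Invisible alternative]
We call $\Q$ \emph{$\delta$-invisible} if, for every nonconformity measure, the distribution $\Q^{\mathcal A}$ of $(R_1,R_2,\dots)$ satisfies $\KL(\Q^{\mathcal A}\,\|\,\Unif[0,1]^\infty)\le\delta$.
\end{dfn}

Under such an alternative, every conformal martingale satisfies
\begin{align}\label{eq:blind}
\sup_n\E^{\Q}[\log W_n]\le\delta,\qquad
\Q\Big(\sup_nW_n\ge1/\alpha\Big)\le\alpha+\sqrt{\delta/2},\qquad
\Q\Big(\sup_nW_n<\infty\Big)=1.
\end{align}
The first claim is the variational inequality for relative entropy.
The other two follow from Ville's inequality, combined with Pinsker's inequality and with absolute continuity.

\subsection{Real-valued data}
A permutation e-value at time $n$ never exceeds $n!$.
Theorem \ref{thm:conformal_real} shows that essentially this much evidence can be hidden from all conformal martingales.
We prove it in Appendix \ref{proof:conformal_real}.

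\begin{thm}[Invisible, with maximal evidence]\label{thm:conformal_real}
For every $\delta\in(0,1)$, there are a $\delta$-invisible alternative $\Q$ for real-valued observations and permutation e-values $\varepsilon_n$ such that
\begin{align*}
\log\varepsilon_n=(1-o(1))\,n\log n,\quad\Q\text{-almost surely}.
\end{align*}
\end{thm}

Passing these e-values to Theorem \ref{thm:group}, with $c_n=2\log(n+2)$, gives an exact test martingale that grows as $(n!)^{1-o(1)}$.
The failure in \eqref{eq:blind} is therefore specific to conformal martingales.

The reason for it is a counting argument.
On a given set of $n$ observations, a nonconformity measure makes one ranking for each of the $2^n$ subsets.
This is far too little to recognize a random list of admissible orderings among all $n!$.

\subsection{Binary data}
For binary data and a given horizon $n$, \citet{vovk2021} shows that conformal martingales lose at most a factor of order $n$ relative to any test of exchangeability.
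So only polynomial evidence can be hidden.
Theorem \ref{thm:conformal_binary} shows that polynomial evidence can indeed be hidden, and for all time.
Its proof is in Appendix \ref{proof:conformal_binary}.

\begin{thm}[Invisible coin tosses]\label{thm:conformal_binary}
For every $\delta\in(0,1)$, there are a $\delta$-invisible alternative $\Q$ on $\{0,1\}^\infty$ and a non-randomized exact test martingale $W$ for exchangeability such that
\begin{align*}
\lim_{n\to\infty}\frac{\log W_n}{\log n}>0,\quad\Q\text{-almost surely}.
\end{align*}
\end{thm}

The martingale here bets on the order of pairs, in the manner of \citet{saha2024}.

\begin{rmk}[Scope]
Both alternatives are worst-case constructions.
They rule out a general efficiency theorem for conformal martingales, but they do not imply poor performance against familiar alternatives such as change points.
\end{rmk}

\appendix
\section{Omitted proofs}\label{sec:proofs}

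\subsection{Proof of Theorem \ref{thm:tracking}}\label{proof:tracking}
We start with two lemmas about \eqref{eq:update} and \eqref{eq:bet}, which do not depend on how $u_n\in[0,1]$ is generated.
For $0\le x\le e^{-2}$, we use that $(1-x)^2\ge1-2x\ge e^{-3x}$.

\begin{lem}[Validity]\label{lem:validity}
Suppose that $\PP(S_n\ge s\mid S^{n-1})\le2e^{-sh_n}$ for all $n,s\ge1$.
Then $W$ is a $\PP$-supermartingale in the filtration of the signals, and $\E^{\PP}[\sup_nW_n]\le2$.
\end{lem}
\begin{proof}
The signals are almost surely finite, and
\begin{align*}
\E^{\PP}[W_n\I\{S_n\ge1\}\mid S^{n-1}]\le W_{n-1}\sum_{s\ge1}2e^{-sh_n}\frac{e^{sh_n-c_n}}{2s(s+1)}=e^{-c_n}W_{n-1}.
\end{align*}
Adding the contribution of $S_n=0$ gives $\E^{\PP}[W_n\mid S^{n-1}]\le(1-e^{-c_n})W_{n-1}$.
As $W$ decreases whenever $S_n=0$, we have $\sup_nW_n\le1+\sum_nW_n\I\{S_n\ge1\}$.
Hence,
\begin{align*}
\E^{\PP}\Big[\sup_nW_n\Big]\le1+\sum_ne^{-c_n}\E^{\PP}[W_{n-1}]\le1+\sum_n\big(\E^{\PP}[W_{n-1}]-\E^{\PP}[W_n]\big)\le2.
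\end{align*}
\end{proof}

\begin{lem}[Growth]\label{lem:growth}
If $u_m\le e^{a_{m-1}}p_m$ for all $m\le n$, then \eqref{eq:tracking} holds.
\end{lem}
\begin{proof}
If some $u_m=0$, then $W_n=\infty$, so assume that all signals are finite.
For $s\ge1$ and $c\ge2$,
\begin{align*}
c+\log(2s(s+1))\le c+2\log(2s)\le c\,(1+\log2+2\log\sqrt s)\le2c\sqrt s,
\end{align*}
by $\log\sqrt s\le\sqrt s-1$.
Since $\sum_{m\le n}S_mh_m=a_n-3\sum_{m\le n}e^{-c_m}$, this gives
\begin{align*}
\log W_n\ge a_n-\sum_{m\le n}2c_m\sqrt{S_m}-6\sum_{m\le n}e^{-c_m}.
\end{align*}
Next, $S_m\ge\sqrt{S_m}$ implies
\begin{align*}
a_m\ge a_{m-1}+S_mc_m+2S_m\sqrt{c_ma_{m-1}}\ge\big(\sqrt{a_{m-1}}+\sqrt{S_mc_m}\big)^2.
\end{align*}
Therefore $\sum_{m\le n}2c_m\sqrt{S_m}\le2\sqrt{c_n}\sum_{m\le n}(\sqrt{a_m}-\sqrt{a_{m-1}})=2\sqrt{c_na_n}$, so that
\begin{align}\label{eq:W_vs_a}
\log W_n\ge\big(\sqrt{a_n}-\sqrt{c_n}\big)^2-c_n-6\sum_{m\le n}e^{-c_m}.
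\end{align}
Finally, $e^{a_{m-1}}p_m\ge u_m>e^{-(S_m+1)h_m}$.
For every $m\le n$, this yields
\begin{align*}
\log(1/p_m)<a_m+h_m\le\big(\sqrt{a_m}+\sqrt{c_m}\big)^2\le\big(\sqrt{a_n}+\sqrt{c_n}\big)^2.
\end{align*}
Hence $\sqrt{a_n}-\sqrt{c_n}\ge\sqrt{\ell_n}-2\sqrt{c_n}$, which we insert into \eqref{eq:W_vs_a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tracking}]
Lemma \ref{lem:growth} applies by \eqref{eq:u}, so it remains to verify the condition of Lemma \ref{lem:validity}.
Fix $\PP\in H$.
We show by induction that
\begin{align}\label{eq:history}
\PP(S^n=s^n)\ge e^{-a_n(s^n)},\quad\text{for every }s^n\in\{0,1,2,\dots\}^n.
\end{align}
This is trivial for $n=0$.
Assume it for $n-1$, and let $B=\{S^{n-1}=s^{n-1}\}$.
On $B$, both $a=a_{n-1}$ and $h=h_n$ are constants, and
\begin{align*}
\PP(e^ap_n\le x\mid B)\le\PP(p_n\le xe^{-a})/\PP(B)\le x.
\end{align*}
The variable $U_n$ is independent of $(B,p_n)$.
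A union bound gives
\begin{align*}
\PP(S_n\ge s\mid B)=\PP(u_n\le e^{-sh}\mid B)\le2e^{-sh},
\end{align*}
which is the condition of Lemma \ref{lem:validity} at time $n$.
Moreover, for every $s\ge0$,
\begin{align*}
\PP(S_n=s\mid B)
&\ge\PP\big(e^{-(s+1)h}<U_n\le e^{-sh}\big)\,\PP\big(e^ap_n>e^{-(s+1)h}\mid B\big)\\
&\ge e^{-sh}(1-e^{-h})^2\ge\exp(-sh-3e^{-c_n}).
\end{align*}
Multiplying by $\PP(B)$ proves \eqref{eq:history} at time $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:regret}}\label{proof:regret}
\begin{proof}
For $j\ge1$, let $n_j=\inf\{n:K_n\ge j^2\}$.
Let $m_1<m_2<\cdots$ be the distinct finite values among these times, and let $\varepsilon_i$ be an e-value at time $m_i$ with e-power $K_{m_i}$.
We apply Theorem \ref{thm:tracking} along the times $m_i$, with p-values $\min\{1,1/\varepsilon_i\}$ and $c_i=2$.
As $6e^{-2}<1$, for $n$ from $m_i$ until the next update we have
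\begin{align*}
\log W_n\ge\varphi(\log^+\varepsilon_i)-2-i,\qquad\varphi(y)=\big(\sqrt y-2\sqrt2\big)_+^2.
\end{align*}
The function $\varphi$ is convex and non-decreasing, so Jensen's inequality gives
\begin{align}\label{eq:jensen}
\E^{\Q}[\log W_n]\ge\varphi(K_{m_i})-2-i.
\end{align}

If $K_n<1$, then $W_n=1$ and the claim holds.
If $1\le K_n<\infty$, put $x=\sqrt{K_n}$ and $j=\lfloor x\rfloor$.
Then $n_j\le n<n_{j+1}$, so the latest update is $m_i=n_j$ for some $i\le j$.
By \eqref{eq:jensen} and $1+2\sqrt2<4$,
\begin{align*}
\E^{\Q}[\log W_n]\ge\varphi(j^2)-2-j\ge(x-4)_+^2-2-x\ge x^2-9x.
\end{align*}
The last inequality is immediate for $x\ge4$, and it reads $x^2-8x+2\le0$ for $1\le x\le4$.
If $K_n=\infty$, then the latest update $m_i$ is the first time with $K_{m_i}=\infty$, and \eqref{eq:jensen} is infinite.
\end{proof}

\subsection{Proof of Theorem \ref{thm:group}}\label{proof:group}
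\begin{proof}
We show by induction that $S^n$ has distribution $\rho_n$ under every member of $H_n$.
Assume this for $n-1$, and fix an orbit $O$ of $\G_n$ and a finite history $s^{n-1}$.
If $X^n\sim\Unif(O)$, then $X^{n-1}$ is $\G_{n-1}$ invariant.
Hence, the weight
\begin{align*}
w(x)=k_{n-1}(s^{n-1}\mid\proj(x))/\rho_{n-1}(s^{n-1})
\end{align*}
has mean 1 under $\Unif(O)$, and in particular $u_n\in[0,1]$.
By Bayes' rule, $w$ is the density of $X^n$ given $S^{n-1}=s^{n-1}$, with respect to $\Unif(O)$.

This means that \eqref{eq:u_group} is the randomized probability integral transform of $p_n(X^n)$ under its conditional distribution.
So $u_n$ is uniform given $S^{n-1}$, and
\begin{align*}
\PP(S_n=s\mid S^{n-1})=e^{-sh_n}(1-e^{-h_n}).
\end{align*}
This proves the claim for $\Unif(O)$, and by mixing for every member of $H_n$.

Lemma \ref{lem:validity} now applies under the distributions $\rho_n$.
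The terms that we add to $W$ are non-negative, their total expectation is at most 1, and they form the compensator in the Doob decomposition of $W$.
Hence $\widetilde W\ge W$ is an exact martingale with $\E[\max_{n\le N}\widetilde W_n]\le3$.

For the growth, note that $k_{n-1}\le1$ and $\rho_{n-1}(S^{n-1})\ge e^{-a_{n-1}}$.
As $p_n$ is valid under the uniform distribution on every orbit, we have for every $x$,
\begin{align*}
u_n\le e^{a_{n-1}}\,\PP_{\overline G_n}\big(p_n(\overline G_nx)\le p_n(x)\big)\le e^{a_{n-1}}p_n(x).
\end{align*}
Lemma \ref{lem:growth} gives \eqref{eq:tracking}.
The assumption in Section \ref{sec:background_group} is inherited by every subsequence of times.
The final claim therefore follows as in Appendix \ref{proof:regret}, using log-optimal e-values for $H_{m_i}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{proof:lower}
It suffices to work with observations in any uncountable standard Borel space, as such a space is Borel isomorphic to $\mathbb R$.

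\paragraph{A family of null distributions.}
Let $n_j=j(j+3)$, and let block $j$ consist of the $2(j+1)$ observations with $n_{j-1}<i\le n_j$.
Choose primes $q_j>2^j(n_j+1)^2$.
An observation has the form
\begin{align*}
X_i=\big(V_i,(A_{ij},Y_{ij})_{j\ge1}\big),\qquad V_i\in[0,1],\quad A_{ij},Y_{ij}\in\mathbb Z/q_j\mathbb Z.
\end{align*}
For $b\in\{0,1\}^\infty$, we define $\PP_b$ as follows, with all draws independent.
For every $j$, draw a polynomial $f_j$ over $\mathbb Z/q_j\mathbb Z$ of degree at most $n_j$, with $f_j(0)=b_j$ and uniform other coefficients.
Draw $V_i$ uniformly from $[0,1]$, draw $A_{ij}$ uniformly from the non-zero residues, and put $Y_{ij}=f_j(A_{ij})$.
We call $(A_{ij},Y_{ij})$ a \emph{share} of $b_j$.
Given the polynomials, the observations are i.i.d., so $\PP_b$ is exchangeable.

By Lagrange interpolation, the values of $f_j$ at up to $n_j$ distinct non-zero points are independent and uniform, whatever $b_j$ is.
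Its values at $n_j+1$ distinct points determine $b_j$.
In particular,
\begin{align}\label{eq:hidden}
\text{the distribution of }X^{n_j}\text{ under }\PP_b\text{ depends on }b\text{ only through }b^{j-1}.
\end{align}

\paragraph{The alternative.}
Group the observations into consecutive pairs, and define the \emph{coin} of the $i$th pair as $\I\{V_{2i-1}<V_{2i}\}$.
Block $j$ contains $j+1$ coins, and we call the first one $t_j$.
Under $\Q$, we first draw the $V_i$ i.i.d.\ uniformly.
In every block with $t_j=1$, we then sort each of the other $j$ pairs, so that their coins equal 1.
Finally, we draw the shares as under $\PP_b$ with $b=t$.
The $t_j$ are i.i.d.\ fair coins under $\Q$.

Let $r_i=1$ if $t_i=0$, and $r_i=2^i\,\I\{\text{the other }i\text{ coins in block }i\text{ equal }1\}$ if $t_i=1$.
By \eqref{eq:hidden}, the distribution of $X^{n_j}$ under $\Q(\cdot\mid t^{j-1}=b^{j-1})$ has density
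\begin{align}\label{eq:density}
\prod_{i<j}2\,\I\{t_i=b_i\}\prod_{i\le j}r_i
\end{align}
with respect to $\PP_b$.
Under $\Q$, and with $b=t$, its logarithm and the mean of its logarithm are
\begin{align*}
\Lambda_j=\Big(j-1+\sum_{i\le j}it_i\Big)\log2,\qquad
\kappa_j=\E^{\Q}[\Lambda_j]=\Big(j-1+\frac{j(j+1)}4\Big)\log2.
\end{align*}
A change of measure, conditionally on $t^{j-1}$, shows that every e-value $\varepsilon$ at time $n_j$, randomized or not, satisfies
\begin{align}\label{eq:change}
\E^{\Q}[\varepsilon\,e^{-\Lambda_j}]\le1.
\end{align}

\begin{lem}[Available evidence]\label{lem:available}
We have $\kappa_j-1\le K_{n_j}^{\G}\le K_{n_j}\le\kappa_j$.
\end{lem}
\begin{proof}
The upper bound follows from \eqref{eq:change} and Jensen's inequality.

For the lower bound, call $i<j$ \emph{readable} if the shares of $b_i$ in $X^{n_j}$ have at least $n_i+1$ distinct abscissae and lie on a polynomial of degree at most $n_i$ with constant term $\widehat b_i\in\{0,1\}$.
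Let $\varepsilon=0$ if $V_{2l-1}=V_{2l}$ for some pair in $X^{n_j}$, and otherwise let
\begin{align*}
\varepsilon=\prod_{i<j\text{ readable}}2\,\I\{t_i=\widehat b_i\}\prod_{i\le j}r_i.
\end{align*}
Randomly swapping the observations within pairs does not affect readability or $\widehat b_i$.
In the absence of ties, it makes all coins independent and fair.
So the average of $\varepsilon$ over these swaps is at most 1, and $\varepsilon$ is a permutation e-value.

Under $\Q$, the index $i$ is readable with $\widehat b_i=t_i$, unless two of $A_{1,i},\dots,A_{n_i+1,i}$ coincide.
This has probability at most $2^{-i}$.
Hence $\E^{\Q}[\log\varepsilon]\ge\kappa_j-\log2$.
\end{proof}

As the benchmarks are monotone and $n_{j+1}/n_j\to1$, both $K_n/n$ and $K_n^{\G}/n$ converge to $(\log2)/4$.

Now fix a test supermartingale $W$, and let $Z_j=(W_0,\dots,W_{n_j})$.
Let $\iota_j=I(t_j;Z_j\mid t^{j-1})$, computed under $\Q$.
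This is the information that $W$ discloses about $t_j$ before the shares reveal it.

\begin{lem}[Disclosure costs evidence]\label{lem:disclosure}
We have $\E^{\Q}[\log W_{n_J}]\le\kappa_J-\sum_{j<J}\iota_j$.
\end{lem}
\begin{proof}
We may assume that $W_{n_J}>0$, $\Q$-almost surely.
Zero is absorbing under every $\PP_b$, so by \eqref{eq:density} the earlier values are positive as well.
Define
\begin{align*}
D_j=\E^{\Q}\,\KL\big(\Q(Z_j\in\cdot\mid t^{j-1})\,\big\|\,\PP_t(Z_j\in\cdot)\big).
\end{align*}
By data processing, $D_j\le\kappa_j$.
By \eqref{eq:hidden}, the second argument does not depend on $t_j$, so
\begin{align*}
\E^{\Q}\,\KL\big(\Q(Z_j\in\cdot\mid t^j)\,\big\|\,\PP_t(Z_j\in\cdot)\big)=D_j+\iota_j.
\end{align*}
The chain rule then gives
\begin{align*}
D_{j+1}=D_j+\iota_j+\E^{\Q}\,\KL\big(\Q(Z_{j+1}\in\cdot\mid Z_j,t^j)\,\big\|\,\PP_t(Z_{j+1}\in\cdot\mid Z_j)\big).
\end{align*}
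Under every $\PP_b$, the ratio $W_{n_{j+1}}/W_{n_j}$ has conditional mean at most 1 given $Z_j$.
By the variational inequality for relative entropy, the last term is therefore at least $\E^{\Q}[\log(W_{n_{j+1}}/W_{n_j})]$.
Likewise, $D_1\ge\E^{\Q}[\log W_{n_1}]$.
These logarithms have integrable positive parts, so we may sum over $j<J$ to obtain $\E^{\Q}[\log W_{n_J}]\le D_J-\sum_{j<J}\iota_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\Delta_j=\Lambda_j-\log W_{n_j}$.
Suppose, for a contradiction, that $\E^{\Q}[\Delta_j]\le j/12$ for all large $j$.
By \eqref{eq:change}, we have $\E^{\Q}[(-\Delta_j)_+]\le\E^{\Q}[e^{-\Delta_j}]\le1$.
Hence $\E^{\Q}|\Delta_j|\le j/12+2$.

Given $t^{j-1}$, the two possible values of $\Lambda_j$ are $j\log2$ apart.
We guess $t_j$ by choosing the value that is closest to $\log W_{n_j}$.
By Markov's inequality, this guess is wrong with probability at most
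\begin{align*}
\frac{2(j/12+2)}{j\log2}\le\frac14,\quad\text{for large }j.
\end{align*}
Fano's inequality then gives $\iota_j\ge\log2-\frac14\log4-\frac34\log\frac43>\frac18$.
By Lemma \ref{lem:disclosure}, $\E^{\Q}[\Delta_J]\ge J/8-O(1)$, which is a contradiction.

So $\kappa_j-\E^{\Q}[\log W_{n_j}]>j/12$ infinitely often.
The theorem follows from Lemma \ref{lem:available}, since $\sqrt{\kappa_j}/j\to\sqrt{\log2}/2$ and $1/(6\sqrt{\log2})>1/5$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conformal_real}}\label{proof:conformal_real}
\begin{proof}
\emph{The alternative.}
Let $n_0=0$, $n_1=d_1=3$, and for $j\ge2$ let $d_j=\lceil n_{j-1}/\sqrt{\log n_{j-1}}\rceil$ and $n_j=n_{j-1}+d_j$.
Block $j$ consists of the times $n_{j-1}<i\le n_j$.
Put $m_j=\lceil2^j8^{n_j}/\delta\rceil$.
We make the following independent draws:
\begin{itemize}
\item a list $g_j=(\sigma_{j,1},\dots,\sigma_{j,m_j})$ of i.i.d.\ uniform permutations of $d_j$ elements, for every $j$;
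\item a uniform index $L_j\in\{1,\dots,m_j\}$, for every $j$;
\item i.i.d.\ uniform variables $V_1',V_2',\dots$ on $[0,1]$.
\end{itemize}
We obtain $V_1,V_2,\dots$ by rearranging the $V_i'$ within each block, such that block $j$ has the rank pattern $\pi_j=\sigma_{j,L_j}$.
The observations are $X_i=(g,V_i)$, where $g=(g_1,g_2,\dots)$.
They take values in an uncountable standard Borel space, which we identify with $\mathbb R$.

\emph{The evidence.}
If the observations in block $j$ share their first coordinate and have distinct second coordinates, let
\begin{align*}
e_j=\frac{d_j!}{m_j}\,\#\{i:\sigma_{j,i}\text{ equals the rank pattern of block }j\},
\end{align*}
and otherwise let $e_j=0$.
Its average over the permutations of block $j$ is at most 1.
Hence $\varepsilon_n=\prod_{j:n_j\le n}e_j$ is a permutation e-value.

Under $\Q$, we have $e_j\ge d_j!/m_j$.
Here $\log d_j!\sim d_j\log n_j$, while $\log m_j=O(n_j)=o(d_j\log n_j)$.
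Moreover, $\log n_J!\le\sum_{j\le J}d_j\log n_j\le n_J\log n_J$ and $n_{J+1}/n_J\to1$.
Together with $\varepsilon_n\le n!$, this gives $\log\varepsilon_n=(1-o(1))n\log n$.

\emph{Invisibility.}
Fix a nonconformity measure and a number of blocks $J$.
Let $\mathbf R_j$ be the vector of conformal p-values in block $j$, and $\mathbf R_{>j}=(\mathbf R_{j+1},\dots,\mathbf R_J)$.
For $Y$ with values in a cube or a finite set, write $D(Y\mid Z)$ for the expected relative entropy of the conditional distribution of $Y$ given $Z$ with respect to the uniform distribution.
We use the identities
\begin{align*}
D(Y,Y'\mid Z)=D(Y'\mid Z)+D(Y\mid Y',Z),\qquad D(Y\mid Z,Z')=D(Y\mid Z)+I(Y;Z'\mid Z).
\end{align*}
Define $D_j=D(\mathbf R_j,\mathbf R_{>j}\mid g^{j-1})$ and $D_{J+1}=0$.
We show by backward induction that
\begin{align}\label{eq:backward}
D_j\le D_{j+1}+2^{-j}\delta.
\end{align}

Let $v_1<\dots<v_{n_j}$ be the sorted values of $V_1,\dots,V_{n_j}$.
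For every non-empty $B\subseteq\{1,\dots,n_j\}$, the scores of the multiset $\{(g,v_l):l\in B\}$ induce a ranking of $B$, possibly with ties.
Let $T_j$ be the table of all these rankings.
There are at most $n_j^{n_j}$ possible rankings of each subset, so
\begin{align*}
\Ent(T_j)\le2^{n_j}n_j\log n_j\le8^{n_j}.
\end{align*}
Let $C_j\subseteq\{1,\dots,n_j\}$ be the set of ranks, among $V_1,\dots,V_{n_j}$, of the observations in block $j$.
Let $\mathbf U_j$ be the vector of tie-breaking variables in block $j$.
Finally, put $Z=(T_j,\mathbf R_{>j},g^{j-1})$ and $\iota=I(\mathbf R_{>j};g_j\mid g^{j-1})\le D_{j+1}$.
We make three observations.

\begin{itemize}
\item[(i)] The variables $C_j$, $L_j$, $\mathbf U_j$ and $(g,Z)$ are independent, and $C_j$ is uniform on the subsets of size $d_j$.
Indeed, $Z$ is a function of $g$, of $(v_1,\dots,v_{n_j})$, and of the observations and tie-breaking variables after time $n_j$.
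The set $C_j$ is a function of the rank pattern of $V_1',\dots,V_{n_j}'$, which is independent of all of these.
\item[(ii)] The vector $\mathbf R_j$ is a function of $(T_j,C_j,\pi_j,\mathbf U_j)$.
\item[(iii)] For a fixed table, this function is uniform on $[0,1]^{d_j}$ if $C_j$, $\pi_j$ and $\mathbf U_j$ are independent and uniform.
Indeed, going backward in time from $n_j$, each observation is then uniform on the elements that remain.
Its smoothed rank among them is therefore uniform, conditionally on all later draws.
\end{itemize}

By (i)--(iii) and data processing, $D(\mathbf R_j\mid Z)\le D(\pi_j\mid Z)$.
By (i), the conditional distribution of $\pi_j$ given $Z$ is the average of those of $\sigma_{j,1},\dots,\sigma_{j,m_j}$.
Convexity of relative entropy and the independence of the $\sigma_{j,i}$ give
\begin{align*}
D(\pi_j\mid Z)\le\frac1{m_j}\sum_{i=1}^{m_j}I(\sigma_{j,i};Z)\le\frac{I(g_j;Z)}{m_j}\le\frac{\iota+\Ent(T_j)}{m_j}.
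\end{align*}
As $D(\mathbf R_{>j}\mid g^{j-1})=D_{j+1}-\iota$, we conclude that
\begin{align*}
D_j=D_{j+1}-\iota+D(\mathbf R_j\mid\mathbf R_{>j},g^{j-1})
\le D_{j+1}-\iota+\frac{\iota+8^{n_j}}{m_j}\le D_{j+1}+2^{-j}\delta.
\end{align*}
This proves \eqref{eq:backward}, and so $D_1\le\delta$ for every $J$.
Relative entropy on the infinite product is the limit of that on its finite marginals, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conformal_binary}}\label{proof:conformal_binary}
\begin{proof}
\emph{The alternative.}
Let $n_j=(8^jM)^3$, for a large integer $M\ge28/\delta$.
For functions $\xi_j:\{0,1\}^{n_j-2}\to\{-1,1\}$ that we choose below, put
\begin{align*}
\chi_j(x)=(x_{n_j}-x_{n_j-1})\,\xi_j(x^{n_j-2}),\qquad F_J(x)=\prod_{j\le J}(1+\chi_j(x)),\qquad F_0=1.
\end{align*}
Under exchangeability, $\chi_j(X)$ has mean zero given $X^{n_j-2}$.
So $W_n=F_{\#\{j:n_j\le n\}}(X)$ is an exact test martingale.

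Let $\PP$ be the distribution of i.i.d.\ coin tosses with a bias $\theta\sim\Unif[0,1]$.
Let $\Q$ have density $F_J$ with respect to $\PP$ up to time $n_J$, for every $J$.
In other words, $\Q$ tosses the same coins, but orders every discordant pair $(X_{n_j-1},X_{n_j})$ such that $\chi_j=1$.
Then $W$ doubles at each such pair.
By the law of large numbers, $\log W_n/\log n\to2\theta(1-\theta)/9>0$, $\Q$-almost surely.

\emph{A second moment.}
Fix a nonconformity measure and a number $J$.
Generate $X=X^{n_J}$ and its conformal p-values $R=R^{n_J}$ under $\PP$.
Let $X'$ be a conditionally independent copy of $X$ given $R$.
Since $R$ is uniform under $\PP$, its density under $\Q$ is $f(R)=\E[F_J(X)\mid R]$.
Writing $\chi_j=\chi_j(X)$ and $\chi_j'=\chi_j(X')$, we have
\begin{align}\label{eq:second}
\E[f(R)^2]=\E[F_J(X)F_J(X')]=1+\sum_{j\le J}\E[\Gamma_j],
\end{align}
where
\begin{align*}
\Gamma_j=F_{j-1}(X)F_{j-1}(X')\big(\chi_j'+\chi_j(1+\chi_j')\big),\qquad|\Gamma_j|\le4^j.
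\end{align*}

Let $N_n$ and $N_n'$ count the ones among the first $n$ entries of $X$ and $X'$.
Given $N_n$ and all observations and tie-breaking variables after time $n$, the vector $X^n$ is uniform on its orbit, and so $R^n$ is uniform.
The later p-values are functions of the variables on which we have conditioned.
Consequently, $R^n$ is independent of $(N_n,R_{n+1},\dots,R_{n_J})$.
Moreover, the distribution of $X^n$ given $(R,N_n)$ is a kernel $\nu(\cdot\mid R^n,N_n)$ that does not involve the later p-values.
It follows that, given $(N_n,N_n')=(k,k')$, the pair $(X^n,X'^n)$ has distribution
\begin{align*}
\mu_{k,k'}=\int_{[0,1]^n}\nu(\cdot\mid r,k)\otimes\nu(\cdot\mid r,k')\,dr.
\end{align*}
Its two marginals are uniform on the sequences with $k$ and with $k'$ ones.

The measure $\mu_{k,k'}$ does not depend on $J$.
It depends on the nonconformity measure only through whether a one scores higher than, lower than or equal to a zero, in each binary multiset of size at most $n$.
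There are at most $3^{n^2}$ such tables.

\emph{Choosing the signs.}
Let $n=n_j$, and call $(k,k')$ \emph{good} if $k\ne k'$ and $5\le k,k'\le n-5$.
Given $\xi_1,\dots,\xi_{j-1}$, we claim that $\xi_j$ can be chosen such that
\begin{align}\label{eq:signs}
\big|\E^{\mu_{k,k'}}[\Gamma_j]\big|\le2\cdot4^j/n,\quad\text{for every table and every good pair }(k,k').
\end{align}
Draw the values of $\xi_j$ as independent fair signs.
Under $\mu_{k,k'}$, the variable $\chi_j$ involves only the signs $\xi_j(y)$ for which $y$ has $k-1$ ones, and $\chi_j'$ only those for which $y$ has $k'-1$ ones.
These two sets of signs are disjoint.

The mean of $F_{j-1}(X)F_{j-1}(X')\chi_j'$ is a linear form $\sum_y\beta_y\xi_j(y)$ in the second set of signs.
Conditionally on the second set, the mean of $F_{j-1}(X)F_{j-1}(X')\chi_j(1+\chi_j')$ is a linear form in the first set.
As the marginals of $\mu_{k,k'}$ are uniform, both forms satisfy
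\begin{align*}
\sum_y|\beta_y|\le4^j,\qquad\max_y|\beta_y|\le4^j\Big/\binom n5.
\end{align*}
By Hoeffding's inequality, each form exceeds $4^j/n$ in absolute value with probability at most $2\exp\{-\binom n5/(2n^2)\}$.
A union bound shows that \eqref{eq:signs} fails with probability at most
\begin{align*}
4(n+1)^2\,3^{n^2}\exp\Big\{-\binom n5\Big/(2n^2)\Big\}.
\end{align*}
This is below 1 for every $j$ if $M$ is large.
We fix signs that satisfy \eqref{eq:signs}, and note that they depend neither on $J$ nor on the nonconformity measure.

\emph{The remaining pairs.}
Under $\PP$, the count $N_n$ is uniform on $\{0,\dots,n\}$.
So one of $N_n,N_n'$ falls outside $[5,n-5]$ with probability at most $20/n$.
The final count $N_{n_J}$ is independent of $R$, so that $N_{n_J}$ and $N_{n_J}'$ are independent and uniform.

Put $\eta=n^{-1/3}$.
Given $N_{n_J}$, the fraction $N_n/n$ has mean $N_{n_J}/n_J$ and variance at most $1/(4n)$.
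By Chebyshev's inequality, it deviates from this mean by more than $\eta$ with probability at most $\eta/4$.
The same holds for $X'$, so
\begin{align*}
\PP(N_n=N_n')\le\eta/2+\PP\big(|N_{n_J}-N_{n_J}'|\le2\eta n_J\big)\le9\eta/2+1/n.
\end{align*}
Combining these bounds with \eqref{eq:signs} gives
\begin{align*}
\E[\Gamma_j]\le4^j\big(9\eta/2+23/n\big)\le28\cdot4^jn_j^{-1/3}=28\cdot2^{-j}/M.
\end{align*}
By \eqref{eq:second} and Jensen's inequality, the relative entropy of the distribution of $R$ under $\Q$ with respect to the uniform distribution is at most $\log\E[f(R)^2]\le28/M\le\delta$.
Letting $J\to\infty$ completes the proof.
\end{proof}

\end{document}
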